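\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem*{remarks}{\sc Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\FF}{\mathbf F^{\scriptscriptstyle 1/2}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Weakly form-bounded drifts]{Weakly form-bounded drifts: \\ $L^p$-theory and Feller processes \\ under dimension-free conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta+b\cdot\nabla$ in $\R^d$, $d\geqslant3$, when $|b|\leqslant\delta(\lambda-\Delta)^{1/2}$ in the sense of forms. The known $L^p$-theory requires $\delta=O(d^{-1/2})$, and the known construction of the Feller process requires $\delta=O(d^{-3/2})$. We obtain the $L^p$-theory for every $\delta<1$, with the endpoint smoothness $\mathcal W^{1+1/p,p}$ of the domain when $p\geqslant2$. We construct the Feller semigroup, and a weak solution of the SDE from every point, for all drifts with $\delta<11/10$ and for all gradient drifts with $\delta<2$. The constant $2$ cannot be increased independently of the dimension.
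\end{abstract}

\maketitle

\subsection{}
Throughout, $d\geqslant3$. We write $\mathcal W^{s,p}$ for the Bessel potential spaces on $\R^d$, $H^s:=\mathcal W^{s,2}$, and
$$|\psi|_{s,\mu}:=\|(\mu-\Delta)^{s/2}\psi\|_2,\qquad|\psi|_s:=|\psi|_{s,1}.$$
The space $C_\infty$ consists of the continuous functions that vanish at infinity, and $C^{0,\alpha}$ of the bounded H\"older continuous functions. We put $\langle f\rangle:=\int f\,dx$, $\langle f,g\rangle:=\langle f\cdot\bar g\rangle$, $L^p(w):=L^p(\R^d,w\,dx)$, $p':=p/(p-1)$ and $p^*:=\max\{p,p'\}$. Balls are denoted by $B(x,r)$, $B_r:=B(0,r)$, and $\eta_\varepsilon$ is the Friedrichs mollifier.

\subsection{}
For measurable $w\geqslant0$, the notation $w\preccurlyeq\delta(\lambda-\Delta)^{1/2}$ means that $\langle w|\psi|^2\rangle\leqslant\delta|\psi|_{1/2,\lambda}^2$ for all $\psi\in H^{1/2}$. A vector field $b$ is \textit{weakly form-bounded}, $b\in\FF_\delta$, if $|b|\preccurlyeq\delta(\lambda-\Delta)^{1/2}$ for some $\lambda>0$. This class contains the form-bounded and the Kato class vector fields, see \cite{Ki}.

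The relation $w\preccurlyeq\delta(\lambda-\Delta)^{1/2}$ is preserved by translations, by mollification, and by $w\mapsto rw(r\,\cdot)$, $0<r\leqslant1$. By duality, and by testing on bump functions, it implies
\begin{gather}
|wg|_{-1/2,\mu}\leqslant\sqrt\delta\,\langle w|g|^2\rangle^{1/2}\leqslant\delta|g|_{1/2,\mu}\qquad(\mu\geqslant\lambda),\label{dual}\\
\langle w\one_{B(x,r)}\rangle\leqslant C(d,\delta,\lambda)\,r^{d-1}\qquad(r\leqslant8).\label{morrey}
\end{gather}
Inequality \eqref{dual} also holds for multiplication by a matrix function of norm at most $w$.

As in \cite{Ki}, let $m_d:=\pi^{\frac12}(2e)^{-\frac12}d^{\frac d2}(d-1)^{\frac{1-d}2}$, $c_p:=pp'/4$, $b^{1/p}:=|b|^{1/p-1}b$ and $\mathcal O:=\{\Real\zeta\geqslant\frac d{d-1}\lambda\}$. Define
$$
\tau_p:=\min\bigl\{(p^*-1)^2,\ 2c_p\sqrt{p^*-1},\ m_dc_p\bigr\},\qquad\mathcal I:=\{p\in(1,\infty):\tau_p\delta<1\}.
$$
The set $\mathcal I$ contains the interval of \cite[Theorem 1]{Ki}, which is $\{p:m_dc_p\delta<1\}$. In every dimension it also contains $\bigl(1+\sqrt\delta,\,1+1/\sqrt\delta\bigr)$.

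\begin{theorem}[$L^p$-theory]\label{thm1}
Let $b:\R^d\to\mathbb C^d$, $b\in\FF_\delta$, $\delta<1$, and $p\in\mathcal I$. There is a holomorphic $C_0$-semigroup $e^{-t\Lambda_p(b)}$ on $L^p$ with the following properties.

{\rm(\textit i)} For $\zeta\in\mathcal O$ the operators
$$G_p:=b^{\frac1p}\cdot\nabla(\zeta-\Delta)^{-1},\quad Q_p:=(\zeta-\Delta)^{-1}|b|^{\frac1{p'}},\quad T_p:=b^{\frac1p}\cdot\nabla(\zeta-\Delta)^{-1}|b|^{\frac1{p'}}$$
extend to bounded operators on $L^p$, $\|T_p\|_{p\to p}\leqslant\tau_p\delta$, and
$$(\zeta+\Lambda_p(b))^{-1}=(\zeta-\Delta)^{-1}-Q_p(1+T_p)^{-1}G_p,\qquad\|(\zeta+\Lambda_p(b))^{-1}\|_{p\to p}\leqslant C|\zeta|^{-1}.$$

{\rm(\textit{ii})} $e^{-t\Lambda_p(b)}$ is the strong limit of the semigroups with drifts $\one_{|b|\leqslant n}b$. In particular, it preserves positivity when $b$ is real.

{\rm(\textit{iii})} If $p\geqslant2$, then $D(\Lambda_p(b))\subset\mathcal W^{1+\frac1p,p}$. If $p<2$, then $D(\Lambda_p(b))\subset\mathcal W^{s,p}$ for all $s<1+\frac1p$. For $u\in D(\Lambda_p(b))$ we have $b\cdot\nabla u\in L^1_\loc$ and $\Lambda_p(b)u=-\Delta u+b\cdot\nabla u$ in the sense of distributions.
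\end{theorem}

Now let $b$ be real. We consider the equation
\begin{equation}\label{sde}
X_t=x-\int_0^tb(X_s)\,ds+\sqrt2\,\mathsf W_t,
\end{equation}
where $\mathsf W$ is a Brownian motion, under either of two conditions.

\medskip
\noindent(A) $b=\nabla V+\mathsf f$, where $V\in W^{1,1}_\loc$ and $\frac12|\nabla V|+|\mathsf f|\preccurlyeq\vartheta(\lambda-\Delta)^{1/2}$ with $\vartheta<1$.

\smallskip
\noindent(B) $b\in\FF_\delta$ with $\delta<11/10$.
\medskip

Condition (A) covers every $b\in\FF_\delta$ with $\delta<1$ (take $V=0$) and every gradient $b\in\FF_\delta$ with $\delta<2$ (take $\mathsf f=0$).

In case (A), let $b_n=\nabla V_n+\mathsf f_n$ be any sequence that satisfies (A) with the same $\vartheta,\lambda$, has bounded $\nabla V_n$ and $\mathsf f_n$, and is such that $\nabla V_n\to\nabla V$, $\mathsf f_n\to\mathsf f$ in $L^1_\loc$. Mollifications of $b$ are an example. In case (B), let $b_n:=\one_nb$, where $\one_n$ is the indicator of $\{|b|\leqslant n\}\cap B_n$.

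\begin{theorem}[$C_\infty$-theory]\label{thm2}
Let $b:\R^d\to\R^d$ satisfy {\rm(A)} or {\rm(B)}.

{\rm(\textit i)} The semigroups of $-\Delta+b_n\cdot\nabla$ converge strongly in $C_\infty$, locally uniformly in $t\geqslant0$, to a positivity preserving contraction $C_0$-semigroup $e^{-t\Lambda_{C_\infty}(b)}$. In case {\rm(A)} the limit depends neither on $\{b_n\}$ nor on the splitting of $b$.

{\rm(\textit{ii})} There is $\alpha>0$, depending only on $d$ and $\vartheta$ (or $\delta$), such that for every $\mu>0$ the kernel of $(\mu+\Lambda_{C_\infty}(b))^{-1}$ maps bounded Borel functions boundedly into $C^{0,\alpha}$.

{\rm(\textit{iii})} For every $x\in\R^d$ the corresponding Markov process $\PP_x$ has continuous paths in $\R^d$, satisfies $\E_x\int_0^t|b(X_s)|ds\leqslant C\sqrt t$ for $t\leqslant1$, and is a weak solution of \eqref{sde}.
\end{theorem}

\begin{theorem}[Strong Feller property and uniqueness]\label{thm3}
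Let $b:\R^d\to\R^d$, $b\in\FF_\delta$, $\delta<1$.

{\rm(\textit i)} For $t>0$ the kernel of $e^{-t\Lambda_{C_\infty}(b)}$ maps $L^2$ boundedly into $C^{0,\alpha}$, and bounded Borel functions into continuous functions.

{\rm(\textit{ii})} For every $x$, $\PP_x$ is the law of the only weak solution of \eqref{sde} such that, for all $0<\varepsilon<T<\infty$ and all Borel $g$,
\begin{equation}\label{class}
\E\int_\varepsilon^T\bigl((1+|b|)|g|\bigr)(X_s)\,ds\leqslant C(\varepsilon,T)\,\|g\|_{L^2(1+|b|)}.
\end{equation}
\end{theorem}

\begin{remarks}
1.~The gradient field $b(x)=d\,|x|^{-2}x$ belongs to $\FF_{2d/(d-2)}$, by the inequalities of Hardy and Heinz. For this drift \eqref{sde} has no weak solution starting at $0$ \cite[Example 1]{KS2}. Since $2d/(d-2)\to2$, the bound $1$ on $\vartheta$ in (A) cannot be replaced by a larger number independent of $d$.

2.~Let $\delta_*$ be the supremum of those $\delta$ for which \eqref{sde} has a weak solution in every dimension, from every point, for every $b\in\FF_\delta$. Theorem \ref{thm2} and Remark 1 give
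$$\tfrac{11}{10}\leqslant\delta_*\leqslant2,$$
and the corresponding number for gradient drifts equals $2$. We do not determine $\delta_*$, and $11/10$ has not been optimized. The point of (B) is that the critical value is not the threshold $\delta=1$ of the $L^2$-theory.
\end{remarks}

\subsection{Earlier results}
Semenov \cite{S} constructed the semigroup in $L^2$ for $b\in\FF_\delta$, $\delta<1$, with domain in $H^{3/2}$. This is the case $p=2$ of Theorem \ref{thm1}.

Kinzebulatov \cite{Ki} introduced the resolvent formula of Theorem \ref{thm1}(\textit i). He proved that $D(\Lambda_p(b))\subset\mathcal W^{s,p}$, $s<1+\frac1p$, when $m_dc_p\delta<1$, and noted the endpoint $s=1+\frac1p$ only for $|b|\in L^{d,\infty}$. Using the Sobolev embedding, he obtained the Feller semigroup when
\begin{equation}\label{old}
m_d\,\delta<4(d-2)(d-1)^{-2}.
\end{equation}
Here $m_d\sim\sqrt{\pi d/2}$, and for $d=3$ condition \eqref{old} is roughly $\delta<0.51$. See also \cite{KS1} and the survey \cite{Ki2}. Under the same condition, Kinzebulatov and Semenov \cite{KS2} showed that the process solves \eqref{sde}. Small Kato class drifts had been treated by Bass and Chen \cite{BC}. Recent work on Morrey drifts \cite{KY,Kr} also assumes smallness, and proves uniqueness in classes defined, like \eqref{class}, by occupation time estimates.

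For the smaller class of form-bounded drifts, $|b|^2\leqslant\delta_1(\lambda-\Delta)$, the dimension-free critical value $\delta_1=4$ is known \cite{KS3,KS4}. The introduction of \cite{KS4} points out that for weakly form-bounded drifts a small dimension-dependent $\delta$ was essential, and that the critical value was unknown. To our knowledge, \eqref{old} has remained the best condition for this class.

\subsection{Comments}
1.~The proofs in \cite{KS3,KS4} use De Giorgi's method. For $b\in\FF_\delta$ the energy inequality behind that method is not available, since $|b|$ need not be in $L^2_\loc$. We use instead a weighted $H^{3/2}$ estimate and the maximum principle.

2.~H\"older continuity comes from a growth lemma in the spirit of Krylov and Safonov \cite{KrS}. Its proof uses no smallness. It rests on a packing property of weakly form-bounded functions, akin to the condition of Kerman and Sawyer \cite{KeS}: at a suitable scale, most line segments avoid the places where $b$ is of critical size.

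3.~The factor $\frac12$ in (A) comes from conjugating a first order system by $e^{-V/2}$, as in Witten's deformation \cite{W}. The new bound on $T_p$ is a bilinear estimate in the half-space, of the type used for Riesz transforms by Dragi\v cevi\'c and Volberg \cite{DV}.

\section{Proof of Theorem \ref{thm1}}

Put $W:=|b|$ and $A_\zeta:=(\zeta-\Delta)^{1/2}$. We use the following estimates from \cite[proof of Proposition 1, (a)--(c)]{Ki}, which go back to \cite{LS}. For any $\delta>0$, $1<r<\infty$ and $\mu\geqslant\lambda$,
\begin{gather}
\|W^{1/r}A_\mu^{-1}\|_{r\to r}\leqslant(c_r\delta)^{1/r}\mu^{-1/(2r')},\label{LS1}\\
\|A_\mu^{-1}(Wf)\|_{L^r(W)}\leqslant c_r\delta\,\|f\|_{L^r(W)}.\label{LS2}
\end{gather}
Proposition \ref{pT} below gives the range of $p$, and Proposition \ref{pend} gives the smoothness.

\begin{proposition}\label{pT}
For $\zeta\in\mathcal O$ and $1<p<\infty$,
$$\|\nabla(\zeta-\Delta)^{-1}(Wf)\|_{L^p(W)}\leqslant\tau_p\delta\,\|f\|_{L^p(W)}.$$
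In particular, $\|T_p\|_{p\to p}\leqslant\tau_p\delta$.
\end{proposition}

\begin{proof}
The bound $m_dc_p\delta$ follows from \eqref{LS2} and the kernel estimate $|\nabla(\zeta-\Delta)^{-1}(x,y)|\leqslant m_dA_\lambda^{-1}(x,y)$ of \cite[(A.1)]{Ki}. For $p=2$ the bound $\delta$ follows from \eqref{dual} and $|\nabla(\zeta-\Delta)^{-1}F|_{1/2,\lambda}\leqslant|F|_{-1/2,\lambda}$.

We prove the bound $2c_p\sqrt{p^*-1}\,\delta$. Let $F=Wf$ and $G=Wg$ be bounded and compactly supported, with $g$ vector-valued and $\|f\|_{L^p(W)}=\|g\|_{L^{p'}(W)}=1$. On $\R^{d+1}_+=\{(x,y):y>0\}$ define
$$U:=e^{-yA_\zeta}A_\zeta^{-1}F,\qquad Z:=e^{-yA_{\bar\zeta}}A_{\bar\zeta}^{-1}G.$$
These functions lie in $H^1\cap L^\infty(\R_+^{d+1})$. They solve $\Delta U=\zeta U$ and $\Delta Z=\bar\zeta Z$, with $-\partial_yU=F$ and $-\partial_yZ=G$ at $y=0$. Double integrals are over $\R^{d+1}_+$, and $\nabla$ inside them is the full gradient. By the Fourier transform,
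$$\langle\nabla(\zeta-\Delta)^{-1}F,G\rangle=-2\int_0^\infty\langle\nabla_xU,\partial_yZ\rangle\,dy.$$
So it suffices to show that
\begin{equation}\label{bilin}
\iint|\nabla U||\nabla Z|\leqslant\sqrt{p^*-1}\;c_p\delta .
\end{equation}
The argument below allows both $U$ and $Z$ to be vector-valued, and uses only $\Real\zeta\geqslant\lambda$. We may therefore assume $p\geqslant2$. Put $q:=p'$ and $\theta:=2-q\in[0,1)$.

Let $N:=e^{-yA_\lambda}A_\lambda^{-1}|G|$, and let $u,n$ be the boundary values of $U,N$. The formula
$$e^{-yA_\zeta}A_\zeta^{-1}=\int_0^\infty(\pi t)^{-1/2}e^{-y^2/(4t)}e^{-t(\zeta-\Delta)}dt$$
gives $|Z|\leqslant N$ and $|u|\leqslant A_\lambda^{-1}|F|$. By \eqref{LS2}, both $\|u\|_{L^p(W)}$ and $\|n\|_{L^q(W)}$ are at most $c_p\delta$.

Put $\Omega:=(N+\varepsilon)^\theta$. Testing the equation for $N$ with $\theta(N+\varepsilon)^{\theta-1}|U|^2$ gives $\iint\nabla\Omega\cdot\nabla|U|^2\geqslant-\lambda\iint\Omega|U|^2$. Testing the equation for $U$ with $\Omega U$ and taking real parts, we then get
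$$\iint\Omega|\nabla U|^2\leqslant\langle(n+\varepsilon)^\theta|u||f|W\rangle.$$
As $\varepsilon\downarrow0$, the right side tends to a limit not exceeding $(c_p\delta)^{\theta+1}$, by H\"older's inequality and $\frac\theta q+\frac2p=1$.

Next, test the equation for $Z$ with $\omega Z$, where $\omega:=(|Z|^2+\varepsilon^2)^{(q-2)/2}\geqslant\Omega^{-1}$. Since $\Real\nabla Z\cdot\nabla(\omega\bar Z)\geqslant(q-1)\omega|\nabla Z|^2$, we obtain
$$(q-1)\iint\Omega^{-1}|\nabla Z|^2\leqslant\langle n^{q-1}|g|W\rangle\leqslant(c_p\delta)^{q-1}.$$
The Cauchy--Schwarz inequality now gives \eqref{bilin}, because $\theta+q=2$ and $(q-1)^{-1}=p-1$.

It remains to obtain $(p^*-1)^2\delta$. For $p^*\geqslant4$ we have $2c_p\sqrt{p^*-1}\leqslant(p^*-1)^2$. For $p^*=4$ the constant just obtained is $8/\sqrt3<e^2$. Interpolation with $p=2$ gives, for $2\leqslant p^*\leqslant4$, the constant $e^{2(2-4/p^*)}$. This is at most $(p^*-1)^2$, since $\log x\geqslant2\frac{x-1}{x+1}$ for $x\geqslant1$.
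\end{proof}

\begin{proposition}\label{pend}
If $p\geqslant2$, then $\|(1-\Delta)^{-1/(2p')}(Wf)\|_p\leqslant C\|f\|_{L^p(W)}$.
\end{proposition}

\begin{proof}
For $F\geqslant0$ let $M_aF(x):=\sup_{r\leqslant1}r^{a-d}\langle F\one_{B(x,r)}\rangle$. By the Muckenhoupt--Wheeden theorem \cite[Theorem 3.6.2]{AH}, the norms $\|M_aF\|_p$ and $\|(1-\Delta)^{-a/2}F\|_p$ are comparable for $0<a<d$ and $1<p<\infty$. Let $f\geqslant0$. H\"older's inequality and \eqref{morrey} give
$$M_{1/p'}(Wf)\leqslant C\bigl(M_{1/2}(Wf^{p/2})\bigr)^{2/p}.$$
Hence $\|M_{1/p'}(Wf)\|_p^p\leqslant C|Wf^{p/2}|_{-1/2}^2\leqslant C\langle Wf^p\rangle$, by \eqref{dual}.
\end{proof}

We finish the proof along the lines of \cite{Ki}. By Mikhlin's theorem, the operators $\nabla A_{|\zeta|}(\zeta-\Delta)^{-1}$ and $|\zeta|^{1/2}A_{|\zeta|}(\zeta-\Delta)^{-1}$ are bounded on $L^p$ uniformly in $\zeta\in\mathcal O$. So \eqref{LS1} and its dual give
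$$\|G_p\|_{p\to p}\leqslant C|\zeta|^{-\frac1{2p'}},\qquad\|Q_p\|_{p\to p}\leqslant C|\zeta|^{-\frac12-\frac1{2p}}.$$
Let $\chi_n:=\one_{|b|\leqslant n}$. On $W^{2,p}$,
$$\zeta-\Delta+\chi_nb\cdot\nabla=\bigl(1+\chi_nW^{1/p'}G_p\bigr)(\zeta-\Delta),$$
and $1+\chi_nT_p\chi_n$ is invertible for $p\in\mathcal I$. Therefore this operator has the inverse
$$\Theta_n(\zeta)=(\zeta-\Delta)^{-1}-Q_p\chi_n(1+\chi_nT_p\chi_n)^{-1}\chi_nG_p .$$
Thus $\|\Theta_n(\zeta)\|_{p\to p}\leqslant C|\zeta|^{-1}$, and $\Theta_n(\zeta)$ converges strongly to the operator in (\textit i). For $f\in C_c^\infty$ and $\zeta=\mu$ real, \eqref{LS1} gives $\|G_pf\|_p\leqslant C\mu^{-\frac12-\frac1{2p'}}\|\nabla f\|_p$. Hence $\mu\Theta_n(\mu)f\to f$ as $\mu\to\infty$, uniformly in $n$. The Trotter approximation theorem \cite[IX.2]{Ka} yields (\textit i) and (\textit{ii}).

Let $u=(\zeta+\Lambda_p(b))^{-1}g$ and $k:=(1+T_p)^{-1}G_pg\in L^p$. Then
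$$(\zeta-\Delta)u=g-W^{1/p'}k,\qquad b^{1/p}\cdot\nabla u=G_pg-T_pk=k.$$
This proves the last assertion of (\textit{iii}). If $p\geqslant2$, Proposition \ref{pend} gives $W^{1/p'}k\in\mathcal W^{-1/p',p}$, so $u\in\mathcal W^{1+1/p,p}$. If $p<2$, then $W^{1/p'}k\in\mathcal W^{-\sigma,p}$ for every $\sigma>1/p'$ by the bound on $Q_p(q)$ in \cite[Proposition 1(\textit i)]{Ki}, whose proof uses only \eqref{LS1}. \qed

\section{Proof of Theorem \ref{thm2}}

We first prove estimates for bounded drifts, and then pass to the limit. Propositions \ref{pdirac} and \ref{pE} are the only estimates that use the size of $\vartheta$ or $\delta$.

After a dilation we may assume $\lambda=10^{-4}$. In case (A), let $\mathfrak B$ be the set of drifts that satisfy (A) with bounded $\nabla V$ and $\mathsf f$. In case (B), let it be the set of bounded compactly supported drifts that satisfy (B). In both cases $\vartheta$ or $\delta$ is fixed. The set $\mathfrak B$ contains the $b_n$, and it is invariant under
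\begin{equation}\label{zoom}
b\mapsto r\,b(z+r\,\cdot),\qquad z\in\R^d,\quad0<r\leqslant1.
\end{equation}
In Propositions \ref{pdirac}--\ref{pholder} we assume $b\in\mathfrak B$, and \textit{the constants depend only on $d$ and $\vartheta$ (or $\delta$)}. Put
$$\mathfrak A:=\{w\geqslant0:w\preccurlyeq4(1-\Delta)^{1/2}\}.$$
This set contains all indicator functions, $|b|$, and $|b-\tilde b|$ for any two drifts under consideration.

We use the standard theory for bounded drifts \cite{SV,GT}. Equation \eqref{sde} defines a strong Markov process, which spends no time in null sets and whose semigroup is strongly continuous on $C_\infty$. For bounded $F$ and $\mu>0$, the function
$$R_\mu F(x):=\E_x\int_0^\infty e^{-\mu t}F(X_t)\,dt$$
is bounded together with its gradient, lies in $W^{2,p}_\loc$ for all $p<\infty$, solves $(\mu-\Delta+b\cdot\nabla)u=F$, and obeys It\^o's formula. If $F$ has compact support, then $R_\mu F$ decays exponentially and lies in $W^{2,p}$ for $2\leqslant p<\infty$.

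In case (A) put $\varphi:=e^{-V/2}$ and $a:=\frac12\nabla V$. For $\mu\geqslant1$ and $\chi=(\chi_0,\chi'):\R^d\to\R\times\R^d$ define
\begin{align*}
\mathcal D\chi&:=\bigl(\sqrt\mu\,\chi_0-\Div\chi',\ \nabla\chi_0-\sqrt\mu\,\chi',\ \nabla\wedge\chi'\bigr),\\
M\chi&:=\bigl((a+\mathsf f)\cdot\chi',\ a\chi_0,\ a\wedge\chi'\bigr),
\end{align*}
where $a\wedge\chi':=(a_i\chi'_j-a_j\chi'_i)_{i<j}$. The Fourier transform gives $|\mathcal D\chi|_{-1/2,\mu}=|\chi|_{1/2,\mu}$. Since $|a\cdot\chi'|^2+|a\wedge\chi'|^2=|a|^2|\chi'|^2$, we have $|M\chi|\leqslant(|a|+|\mathsf f|)|\chi|$ pointwise. By \eqref{dual},
\begin{equation}\label{coer}
|(\mathcal D+M)\chi|_{-1/2,\mu}\geqslant(1-\vartheta)|\chi|_{1/2,\mu},\qquad\chi\in H^{1/2}.
\end{equation}
This inequality uses only (A), so it holds for unbounded drifts as well.

\begin{proposition}\label{pdirac}
Assume {\rm(A)}. Let $F$ be bounded and compactly supported, $\mu\geqslant1$, $v:=R_\mu F$ and $\chi:=(\sqrt\mu\,\varphi v,\varphi\nabla v)$. Then $\chi\in H^{1/2}$,
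$$(\mathcal D+M)\chi=(\varphi F,0,0),\qquad|\chi|_{1/2,\mu}\leqslant(1-\vartheta)^{-1}|\varphi F|_{-1/2,\mu}.$$
\end{proposition}

\begin{proof}
The identity follows from $\nabla\varphi=-a\varphi$ and $(\mu-\Delta)v=F-(2a+\mathsf f)\cdot\nabla v$. If $V$ is bounded, then $\chi\in H^1$ and \eqref{coer} applies. In general, replace $V$ by $\max\{-N,\min\{V,N\}\}$. The new drift satisfies (A), and it coincides with $b$ on any given ball once $N$ is large. The corresponding $\chi^N$ converge to $\chi$ as distributions and satisfy the bound. Hence so does $\chi$.
\end{proof}

\begin{proposition}\label{pE}
There are constants $s>2$, $\gamma_1>0$ and $C$ with the following property. For every bounded $w\in\mathfrak A$ vanishing outside $B_1$ there is a measure $\nu=\varrho w\,dx$, with $\varrho>0$, such that $\nu(B_1)\leqslant C\langle w\rangle^{\gamma_1}$ and, for all $\mu\geqslant1$ and all Borel $E\subset B_1$, the function $v:=R_\mu(w\one_E)$ satisfies
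\begin{equation}\label{gain}
\|v\|_{L^s(\nu)}+\sqrt\mu\,\|v\|_{L^2(\nu)}\leqslant C\nu(E)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Case} (A). Let $\psi$ be Lipschitz with compact support, and $g:=e^{\sigma V}\psi$. We have $|g|_{1/2}^2=|\nabla g|_{-1/2}^2+|g|_{-1/2}^2$ and $\nabla g=\sigma g\nabla V+e^{\sigma V}\nabla\psi$. So \eqref{dual} gives
\begin{equation}\label{scalar}
(1-2\vartheta|\sigma|)\,|e^{\sigma V}\psi|_{1/2}\leqslant\|e^{\sigma V}\nabla\psi\|_2+\|e^{\sigma V}\psi\|_2 .
\end{equation}
Put $\sigma_1:=(1+\vartheta)^{-1}$, so that $\sigma_1>\frac12$ and $2\vartheta\sigma_1<1$. Normalize $V$ to have mean zero on $B_4$. By \eqref{morrey} and the John--Nirenberg lemma \cite[Theorem 7.21]{GT}, $\langle e^{\sigma_0|V|}\one_{B_4}\rangle\leqslant C$ for some constant $\sigma_0>0$.

Let $j:=d/(d-1)$, and let $B'\Subset B''$ be concentric balls. By \eqref{scalar} with a cutoff function and the embedding $H^{1/2}\subset L^{2j}$, the norm of $e^{\sigma V}$ in $L^{2j}(B')$ is controlled by its norm in $L^2(B'')$, provided $|\sigma|\leqslant\sigma_1$. Finitely many such steps, followed by one more application of \eqref{scalar}, give
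\begin{equation}\label{expV}
\langle e^{\pm2\sigma_1V}\one_{B_3}\rangle\leqslant C,\qquad\langle we^{-2\sigma_1V}\rangle\leqslant C.
\end{equation}
Take $\varrho:=\varphi^2$. By H\"older's inequality, $\nu(B_1)\leqslant C\langle w\rangle^{1-1/(2\sigma_1)}$.

Proposition \ref{pdirac} and \eqref{dual} give $\mathcal N:=|\chi|_{1/2,\mu}\leqslant C\nu(E)^{1/2}$, and $\sqrt\mu\|v\|_{L^2(\nu)}\leqslant2\mathcal N$. Moreover,
$$\|\varphi(|v|+|\nabla v|)\|_{2j}\leqslant C\mathcal N,\qquad\|v\|_{L^1(B_2)}\leqslant\|\varphi v\|_2\|\varphi^{-1}\|_{L^2(B_2)}\leqslant C\mathcal N.$$
Let $s:=2+\frac1d$. Apply \eqref{scalar} with $\sigma=-\frac12$ and $\psi=\xi|v|^{s/2}$, where $\xi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Since $\frac1{2j}+\frac1{2d}=\frac12$, we get
$$\|v\|_{L^s(\nu)}^{s/2}\leqslant2|\varphi\psi|_{1/2}\leqslant C\|\varphi(|v|+|\nabla v|)\|_{2j}\,\|v\|_{L^1(B_2)}^{1/(2d)}\leqslant C\mathcal N^{s/2}.$$

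\textit{Case} (B). Put $W:=|b|+\epsilon w$, where $\epsilon:=(\frac{11}{10}-\delta)/800$. Then $W\preccurlyeq\delta_1A_\lambda$ with $\delta_1=\frac12(\delta+\frac{11}{10})$. Let $h$ be the function of Lemma A in the Appendix, and take $\varrho:=h^{1/3}$. Since $\langle wh^2\rangle\leqslant C$, we have $\nu(B_1)\leqslant C\langle w\rangle^{5/6}$.

Write $[F]^2:=\langle h^{1/3}F^2/W\rangle$, and put $F:=(\mu-\Delta)v=w\one_E-b\cdot\nabla v$. This function is bounded and compactly supported, and $[F]<\infty$. By Lemma A, $[b\cdot\nabla v]^2\leqslant0.999\,[F]^2$. Hence $[F]\leqslant C[w\one_E]\leqslant C\nu(E)^{1/2}$. Lemma A now bounds the second term of \eqref{gain}.

For the first term, let $Sf:=(1-\Delta)^{-1}(Wf)$, so that $|v|\leqslant S(|F|/W)$. The kernel of $(1-\Delta)^{-1}$ is at most $CA_\lambda^{-1}(x,y)$. By \eqref{LS2}, $S$ is bounded on $L^3(W)$. Since $A_\lambda^{-1}(Wh)\leqslant\frac{11}{10}h$, it is also bounded on $L^1(Wh)$. By \eqref{dual}, $S$ maps $L^2(W)$ into $H^{3/2}$, and $H^{3/2}\subset L^{2+2/d}(W)$ because
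$$\langle W|g|^{2+2/d}\rangle\leqslant C\bigl\||g|^{1+1/d}\bigr\|_{H^1}^2\leqslant C\bigl\||g|+|\nabla g|\bigr\|_{2d/(d-1)}^2\|g\|_2^{2/d}.$$
By interpolation, $S:L^{5/2}(W)\to L^r(W)$ for some $r>\frac52$. Interpolating this bound with the one on $L^1(Wh)$, with change of weight \cite{SW} and parameter $\frac16$, we get
$$\|h^{1/6}Sf\|_{L^s(W)}\leqslant C\|h^{1/6}f\|_{L^2(W)},\qquad\tfrac1s=\tfrac16+\tfrac5{6r}<\tfrac12 .$$
Since $h\geqslant c$ on $B_1$, it follows that $\|v\|_{L^s(\nu)}\leqslant C[F]$.
\end{proof}

Let $\tau(x,r)$ be the exit time from $B(x,r)$.

\begin{proposition}\label{pkrylov}
There are constants $\kappa,\gamma\in(0,1)$ and $C$ such that, for all $x\in\R^d$, $r>0$, $\mu\geqslant1$ and $w\in\mathfrak A$,
\begin{gather}
\E_xe^{-\tau(x,r)}\leqslant Ce^{-\kappa r},\label{exit}\\
R_1w(x)\leqslant C\bigl\langle e^{-\kappa|x-\cdot|}w\bigr\rangle^\gamma,\qquad\|R_\mu w\|_\infty\leqslant C\mu^{-1/2}.\label{krylov}
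\end{gather}
\end{proposition}

\begin{proof}
Let $w$ and $\nu$ be as in Proposition \ref{pE}. Put $u:=R_\mu w$ and $E_t:=B_1\cap\{u>t\}$. The strong Markov property at the entrance time into the closed set $\{u\leqslant t\}$ gives $R_\mu(w\one_{u\leqslant t})\leqslant t$. That is,
\begin{equation}\label{dom}
u\leqslant t+R_\mu(w\one_{E_t}).
\end{equation}
By \eqref{gain}, $(t'-t)\,\nu(E_{t'})^{1/s}\leqslant C\nu(E_t)^{1/2}$ for $t'>t\geqslant0$. Since $s>2$, Stampacchia's lemma \cite[Ch.~II, Lemma B.1]{KSt} shows that $\nu(E_{t'})=0$ for $t'=t+C\nu(E_t)^{\gamma_0}$, where $\gamma_0:=\frac12-\frac1s$. Applying \eqref{dom} at the level $t'$, we find that
$$\|u\|_\infty\leqslant t+C\nu(E_t)^{\gamma_0}.$$
Take first $t=0$. Then take $t=\mu^{-1/4}$, for which $\nu(E_t)\leqslant C\mu^{-1/2}$ by \eqref{gain}. With $\gamma:=\gamma_0\gamma_1$ we obtain
\begin{equation}\label{local}
\|R_\mu w\|_\infty\leqslant C\min\bigl\{\langle w\rangle^\gamma,\ \mu^{-\gamma_0/2}\bigr\}.
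\end{equation}
By translation and monotone convergence, \eqref{local} holds for every $w\in\mathfrak A$ supported in a unit ball.

For $t\leqslant1$, equation \eqref{sde} gives
$$\PP_x(\tau(x,1)\leqslant t)\leqslant\PP\bigl(\sqrt2\sup_{[0,t]}|\mathsf W|\geqslant\tfrac12\bigr)+2e\,R_{1/t}(|b|\one_{B(x,1)})(x)\leqslant Ct^{\gamma_0/2}.$$
Hence $\E_xe^{-\tau(x,1)}\leqslant e^{-\kappa}$ for some $\kappa\in(0,1)$, and \eqref{exit} follows from the strong Markov property.

Cover $\R^d$ by the balls $B(z,1)$, $z\in d^{-1/2}\mathbb Z^d$. By \eqref{exit}, \eqref{local} and the strong Markov property,
$$R_1w(x)\leqslant C\sum_ze^{-\kappa|x-z|}\langle w\one_{B(z,1)}\rangle^\gamma .$$
Jensen's inequality gives the first bound in \eqref{krylov}. By \eqref{morrey}, $\|R_1w\|_\infty\leqslant C$. The second bound follows by the rescaling \eqref{zoom} with $r=\mu^{-1/2}$.
\end{proof}

\begin{proposition}[Growth lemma]\label{pgrowth}
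There is a constant $c_0>0$ such that $R_1\one_\Gamma\geqslant c_0$ on $B_1$ for every Borel set $\Gamma\subset B_1$ with $|\Gamma|\geqslant\frac12|B_1|$.
\end{proposition}

\begin{proof}
For $0<r\leqslant\frac12$ put
$$K:=r^{-2}R_{r^{-2}},\qquad K^0:=(1-r^2\Delta)^{-1},\qquad\beta_r(z):=r^{1-d}\bigl\langle e^{-\kappa|z-\cdot|/r}|b|\bigr\rangle.$$
Note that $\beta_r(z')\leqslant e^\kappa\beta_r(z)$ if $|z-z'|\leqslant r$.

\smallskip
\textit{Step 1. Where $\beta_r$ is small, $K$ is close to $K^0$.} For $0\leqslant f\leqslant1$ we have
$$R_1f=(1-\Delta)^{-1}f-R_1\bigl(b\cdot\nabla(1-\Delta)^{-1}f\bigr),\qquad|\nabla(1-\Delta)^{-1}f|\leqslant C.$$
By \eqref{krylov} and rescaling, $|Kf-K^0f|\leqslant C\beta_r^\gamma$. Let $\theta:=2^{-d-2}$. There is $c_1=c_1(d)>0$ such that $K^0\one_S(z)\geqslant2c_1$ whenever $S\subset B(z,3r)$ and $|S|\geqslant\theta|B_r|$. So we can fix a constant $\varepsilon>0$ such that
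\begin{equation}\label{step}
\beta_r(z)\leqslant\varepsilon,\ \ S\subset B(z,2r),\ \ |S|\geqslant\theta|B_r|\quad\Longrightarrow\quad K\one_S\geqslant c_1\text{ on }B(z,r).
\end{equation}
By \eqref{exit} and \eqref{krylov} we can also fix constants $L\geqslant2$ and $m>0$ such that
\begin{equation}\label{spread}
R_1\one_{B_L\setminus E}\geqslant\tfrac12\text{ on }B_1\qquad\text{whenever }|E|\leqslant m .
\end{equation}

\textit{Step 2. Choice of the scale.} Write $\beta_r=r\,k_r*|b|$, where $k_r(y)=r^{-d}e^{-\kappa|y|/r}$. By \eqref{morrey}, the contribution of $|b|\one_{\R^d\setminus B_{L+1}}$ to $k_r*|b|$ is bounded on $B_L$ uniformly in $r$. Also $\int_0^1|\hat k_1(r\xi)|^2dr\leqslant C(1+|\xi|^2)^{-1/2}$. By Plancherel's theorem and \eqref{dual},
$$\int_0^{1/2}\langle\beta_r^2\one_{B_L}\rangle\frac{dr}{r^2}\leqslant C+C\bigl||b|\one_{B_{L+1}}\bigr|_{-1/2}^2\leqslant C.$$
Since $\int_0^{1/2}dr/r=\infty$, for every $\epsilon_1>0$ there is $r_0>0$, independent of $b$, such that $\langle\beta_r^2\one_{B_L}\rangle\leqslant\epsilon_1r$ for some $r\in[r_0,\frac12]$. Fix this $r$.

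Call $(x,y)\in B_L\times B_L$ \textit{bad} if $\beta_r>\varepsilon$ at some point of the segment $[x,y]$. For a bad pair,
$$\int_0^1\beta_r^2((1-t)x+ty)\,dt\geqslant\frac r{2L}e^{-2\kappa}\varepsilon^2.$$
The integral of the left side over $B_L\times B_L$ is at most $2^d|B_L|\langle\beta_r^2\one_{B_L}\rangle$. So the bad pairs have measure at most $C\epsilon_1$. We choose $\epsilon_1$ so that this is at most $m|B_1|/4$.

\smallskip
\textit{Step 3. Chaining.} Let $\Gamma':=\{y\in B_2:|\Gamma\cap B(y,r)|\geqslant\theta|B_r|\}$. By Fubini's theorem $|\Gamma|\leqslant|\Gamma'|+\theta|B_2|$, so $|\Gamma'|\geqslant|B_1|/4$. Hence the set $E$ of those $x\in B_L$ for which $(x,y)$ is bad for every $y\in\Gamma'$ has measure at most $m$.

For $x\in B_L\setminus E$ choose $y\in\Gamma'$ such that $(x,y)$ is not bad. Divide $[x,y]$ into $N:=\lceil2L/r_0\rceil$ equal parts by points $z_0=x,\dots,z_N=y$. Apply \eqref{step} at $z_i$ with $S=B(z_{i+1},r)$ for $i<N$, and at $y$ with $S=\Gamma\cap B(y,r)$. This gives $K^{N+1}\one_\Gamma(x)\geqslant c_1^{N+1}$.

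By the resolvent identity, $R_1f\geqslant(1-r^2)R_1Kf$ for $f\geqslant0$. Together with \eqref{spread}, this yields $R_1\one_\Gamma\geqslant\frac12(\frac34c_1)^{N+1}$ on $B_1$.
\end{proof}

\begin{proposition}\label{pholder}
There is a constant $\alpha>0$ such that $\|R_\mu f\|_{C^{0,\alpha}}\leqslant C(1+\mu^{-1})\|f\|_\infty$ for all $\mu>0$.
\end{proposition}

\begin{proof}
Let $u=R_\mu f$. Then $F:=-\Delta u+b\cdot\nabla u$ satisfies $\|F\|_\infty\leqslant2\|f\|_\infty$. By \eqref{exit}, fix constants $L_1>2$ and $t_1$ such that the exit time $\tau$ from $B_{L_1}$ satisfies $\E_xe^{-\tau}+e^{-t_1}\leqslant c_0/2$ for $x\in B_1$.

Let $\ell:=\inf_{B_{L_1}}u$ and $\omega:=\osc_{B_{L_1}}u$. Replacing $u$ by $-u$ if necessary, we may assume that $\Gamma:=\bar B_1\cap\{u\geqslant\ell+\omega/2\}$ has measure at least $\frac12|B_1|$. Let $\sigma$ be the entrance time into $\Gamma$. For $x\in B_1$, Proposition \ref{pgrowth} gives $\E_xe^{-\sigma}\geqslant c_0$. Hence $\PP_x(\sigma<\tau\wedge t_1)\geqslant c_0/2$. It\^o's formula up to the time $\sigma\wedge\tau\wedge t_1$ gives $u(x)\geqslant\ell+c_0\omega/4-t_1\|F\|_\infty$.

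After rescaling by \eqref{zoom}, we have for all $z$ and all $r\leqslant1$
$$\osc_{B(z,r)}u\leqslant\bigl(1-\tfrac{c_0}4\bigr)\osc_{B(z,L_1r)}u+t_1r^2\|F\|_\infty .$$
Iterating this inequality and using $\|u\|_\infty\leqslant\mu^{-1}\|f\|_\infty$ proves the claim.
\end{proof}

Now let $b$ be the drift of Theorem \ref{thm2}. Objects associated with $b_n$ carry the index $n$.

\smallskip
\textit{Proof of} (\textit i) \textit{and} (\textit{ii}). Fix $f\in C_c^\infty$ and $\mu\geqslant1$, and put $u_n:=R^n_\mu f$. By Proposition \ref{pholder} and \eqref{exit}, the $u_n$ are equicontinuous and decay at infinity uniformly. So $\{u_n\}$ is precompact in $C_\infty$. We show that it has only one limit point.

In case (A), choose the additive constants so that $V_n\to V$ in $L^1_\loc$. By \eqref{expV} and its translates, $\varphi_n^{4\sigma_1}$ is bounded in $L^1_\loc$. Since $4\sigma_1>2$, it follows that $\varphi_n\to\varphi$ in $L^2_\loc$. Suppose that $u_n\to u$ along a subsequence. By Proposition \ref{pdirac} we may assume that $\chi_n\to\chi$ weakly in $H^{1/2}$, and then $\chi_0=\sqrt\mu\,\varphi u$. For a test function $\psi$, \eqref{dual} gives
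$$|(M_n-M)^*\psi|_{-1/2}^2\leqslant C\langle|M_n-M||\psi|^2\rangle\to0.$$
Therefore $(\mathcal D+M)\chi=(\varphi f,0,0)$. By \eqref{coer}, this equation determines $\chi$, and hence $u$, independently of $\{b_n\}$. The sequence $\eta_{1/n}*b$ is admissible for every splitting of $b$, so $u$ does not depend on the splitting either.

In case (B), take any ball $B$ containing the support of $f$. Apply Lemma A to $W:=|b|+\epsilon\one_B$, with $\epsilon$ as in the proof of Proposition \ref{pE}. The map $F\mapsto b\cdot\nabla(\mu-\Delta)^{-1}F$ extends to an operator $T$ of norm less than $1$ on $L^2(h^{1/3}/W)$. The functions $F_n:=(\mu-\Delta)u_n$ are bounded, have compact support, and belong to this space. They satisfy $F_n=(1+\one_nT)^{-1}f$, so they converge there. By Lemma A again, $u_n$ converges in $L^2(B)$. As $B$ is arbitrary, the limit point is unique.

Finally, $\mu R^n_\mu f-f=R^n_\mu(\Delta f-b_n\cdot\nabla f)$. By \eqref{krylov} this is $O(\mu^{-1/2})$ in $C_\infty$, uniformly in $n$. The Trotter approximation theorem gives (\textit i). The bound of Proposition \ref{pholder} passes to the limit for $f\in C_c$. It is then a bound on the total variation of the resolvent kernels and their differences, which gives (\textit{ii}).

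\smallskip
\textit{Proof of} (\textit{iii}). By \eqref{krylov}, $\sup_y\E^n_y\int_0^t|b_n(X_s)|ds\leqslant C\sqrt t$ for $t\leqslant1$. By the Markov property, the fourth moment of this integral is at most $4!\,C^4t^2$. Hence $\E^n_x|X_{s+t}-X_s|^4\leqslant Ct^2$, and the laws $\PP_x^n$ are tight on $C([0,\infty),\R^d)$. By (\textit i) they converge to a law $\PP_x$ with transition semigroup $e^{-t\Lambda_{C_\infty}(b)}$.

The bounds \eqref{krylov} pass to $\PP_x$ for lower semicontinuous $w\in\mathfrak A$. Taking indicators of open sets, we see that $\PP_x$ spends no time in null sets. Fatou's lemma applied to $\eta_\varepsilon*w$ then extends \eqref{krylov} to all $w\in\mathfrak A$. In particular, $\E_x\int_0^t|b(X_s)|ds\leqslant C\sqrt t$.

For a vector field $g$ put $Y^g_t:=X_t-x+\int_0^tg(X_s)ds$, and let $g_\varepsilon:=\eta_\varepsilon*b$. The map $X\mapsto Y^{g_\varepsilon}$ is continuous. By \eqref{krylov},
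$$\E^n_x\sup_{t\leqslant T}|Y^{b_n}_t-Y_t^{g_\varepsilon}|\leqslant Ce^T\bigl\langle e^{-\kappa|x-\cdot|}|b_n-g_\varepsilon|\bigr\rangle^\gamma,$$
and the same holds with $\E_x$ and $b$ in place of $\E_x^n$ and $b_n$. Let $n\to\infty$ and then $\varepsilon\to0$. By \eqref{morrey} and convergence in $L^1_\loc$, the right sides tend to zero. Thus the law of $(X,Y^{b_n})$ under $\PP_x^n$ converges to the law of $(X,Y^b)$ under $\PP_x$. Consequently $Y^b/\sqrt2$ is a Brownian motion with respect to the filtration of $X$. \qed

\section{Proof of Theorem \ref{thm3}}

We keep the normalization $\lambda=10^{-4}$ and use (A) with $V=0$ and $b_n:=\one_{|b|\leqslant n}b$. Write $\Lambda_n:=-\Delta+b_n\cdot\nabla$, $P^n_t:=e^{-t\Lambda_n}$, $P_t:=e^{-t\Lambda_{C_\infty}(b)}$, and let $R_\mu$ be the resolvent of $P_t$.

By \eqref{dual} and the Neumann series, the operators $\mu+\Lambda_n:H^{3/2}\to H^{-1/2}$, $\mu\geqslant1$, have inverses bounded uniformly in $n$. These operators converge strongly, since $|(b-b_n)\cdot\nabla v|_{-1/2}^2\leqslant\langle\one_{|b|>n}|b||\nabla v|^2\rangle$. Hence their inverses converge strongly as well.

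\smallskip
(\textit i) Uniformly in $n$, $R_1^n$ maps $L^2$ into $L^2\cap L^{2d/(d-1)}$ and $L^\infty$ into $L^\infty$. For $p>1/\gamma$, applying \eqref{krylov} to the sets $\{|f|>t\}$ gives
$$\|R^n_1f\|_\infty\leqslant C\int_0^\infty\min\{1,t^{-p}\|f\|_p^p\}^\gamma dt\leqslant C\|f\|_p .$$
By interpolation, some power $(R_1^n)^N$ maps $L^2$ into $L^\infty$, uniformly in $n$. Write
$$P_t^n=(R_1^n)^{N+1}(1+\Lambda_n)^{N+1}P_t^n.$$
By the proof of Theorem \ref{thm1} with $p=2$, the semigroups $P^n_t$ are holomorphic in $L^2$ with uniform bounds. So Proposition \ref{pholder} gives
\begin{equation}\label{ultra}
\|P_t^nf\|_{C^{0,\alpha}}\leqslant C(t)\|f\|_2 .
\end{equation}
This passes to $P_t$ for $f\in C_c$. Hence $P_t(x,\cdot)$ has a density, which is a bounded H\"older continuous function of $x$ with values in $L^2$. These are probability densities, so by Scheff\'e's lemma they are also continuous in $x$ with values in $L^1$. This proves (\textit i).

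\smallskip
(\textit{ii}) For $0\leqslant F\in C_c$, \eqref{ultra} gives
$$\E^n_x\int_\varepsilon^TF(X_s)ds\leqslant e^TP^n_\varepsilon R^n_1F(x)\leqslant C(\varepsilon,T)|F|_{-1/2}.$$
This passes to $\PP_x$. It extends to all locally integrable $F\geqslant0$ by monotone convergence, mollification and Fatou's lemma. By \eqref{dual}, $\PP_x$ satisfies \eqref{class}.

Conversely, let $X$ be a weak solution, adapted to a filtration $\mathcal F_t$, that satisfies \eqref{class}. Let $f\in C_c^\infty$, $\mu\geqslant1$ and $u_n:=R^n_\mu f$. The mollifications of $u_n$ converge to $u_n$ in $H^2$ and, together with their gradients, uniformly. By \eqref{class}, It\^o's formula therefore applies to $u_n(X)$ on $[\varepsilon,T]$. It shows that
$$e^{-\mu t}u_n(X_t)+\int_\varepsilon^te^{-\mu s}\bigl(f+(b-b_n)\cdot\nabla u_n\bigr)(X_s)\,ds,\qquad t\geqslant\varepsilon,$$
is a martingale. The gradients $\nabla u_n$ converge in $H^{1/2}\subset L^2(1+|b|)$. So, by \eqref{class},
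$$\E\int_\varepsilon^T|(b-b_n)\cdot\nabla u_n|(X_s)\,ds\leqslant C\|\one_{|b|>n}\nabla u_n\|_{L^2(1+|b|)}\to0.$$
Since $u_n\to R_\mu f$ uniformly, we obtain for every $s>0$
$$\E\Bigl[\int_0^\infty e^{-\mu t}f(X_{s+t})\,dt\Bigm|\mathcal F_s\Bigr]=R_\mu f(X_s).$$
By uniqueness of the Laplace transform and continuity of paths, $\E[f(X_{s+t})\,|\,\mathcal F_s]=P_tf(X_s)$. Letting $s\downarrow0$ gives $\E f(X_t)=P_tf(x)$. Hence $X$ has the law $\PP_x$. \qed

\appendix
\section{}

The following weighted estimate is what carries case (B) past $\delta=1$. Let $\lambda=10^{-4}$, $\delta_0:=\frac{11}{10}$, and $W\preccurlyeq\delta_1A_\lambda$ with $\delta_1<\delta_0$. Define
$$h:=\sum_{k\geqslant0}(\delta_0^{-1}A_\lambda^{-1}W)^kA_\lambda^{-1}\one_{B_1}.$$
By \eqref{dual} the series converges in $H^{1/2}$, and $|h|_{1/2}\leqslant C(d,\delta_1)$. Moreover,
$$A_\lambda h=\delta_0^{-1}Wh+\one_{B_1},\qquad h\geqslant A_\lambda^{-1}\one_{B_1}>0.$$

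\begin{lemmaA}
Let $\mu\geqslant1$, let $F$ be real, bounded and compactly supported, and put $v:=(\mu-\Delta)^{-1}F$. Then, with the convention $0/0=0$,
$$\bigl\langle Wh^{1/3}(|\nabla v|^2+\mu v^2)\bigr\rangle\leqslant0.999\,\bigl\langle h^{1/3}F^2/W\bigr\rangle .$$
\end{lemmaA}

\begin{proof}
Assume that the right side is finite. We may also assume that $W$ is bounded. Indeed, the functions $h_N$ associated with $W_N:=\min\{W,N\}$ increase to $h$, and $F^2/W_N\leqslant F^2/W+F^2/N$. For bounded $W$, a bootstrap in the equation for $h$ gives $h\in H^1\cap L^\infty$.

On $\R^{d+1}_+$ put
$$\Phi:=e^{-yA_\lambda}h,\qquad\Omega:=(\Phi+\varepsilon)^{1/3},\qquad\Gamma:=\frac{\nabla\Phi}{\Phi+\varepsilon},$$
and let $m:=A_\lambda h/(h+\varepsilon)$ on the boundary. Let $\partial_\Gamma$ be the derivative in the direction of $\Gamma$, or in any direction where $\Gamma=0$. For a real vector-valued $Z\in H^1\cap L^\infty(\R^{d+1}_+)$ with $\Delta Z=\mu Z$ and $\partial_yZ|_{y=0}\in L^2$, define
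\begin{gather*}
E(Z):=\iint\Omega(|\nabla Z|^2+\mu|Z|^2),\qquad D(Z):=\iint\Omega|\partial_\Gamma Z|^2,\qquad N(Z):=\iint\Omega|Z|^2,\\
P(Z):=\iint\Omega|\Gamma|^2|Z|^2,\qquad I(Z):=\iint\Omega\,\Gamma\cdot\nabla|Z|^2,\\
S(Z):=\langle m\Omega|Z|^2\rangle\big|_{y=0},\qquad Q(Z):=-\langle\Omega Z\cdot\partial_yZ\rangle\big|_{y=0}.
\end{gather*}
Test the equation for $Z$ with $\Omega Z$, test $\Delta\Phi=\lambda\Phi$ with $(\Phi+\varepsilon)^{-2/3}|Z|^2$, and expand $|\partial_\Gamma Z-\sigma|\Gamma|Z|^2\geqslant0$. This gives, respectively,
\begin{equation}\label{A1}\tag{A.1}
Q=E+\tfrac16I,\qquad I\geqslant S+\tfrac23P-\lambda N,\qquad D\geqslant\sigma I-\sigma^2P\quad(\sigma\in\R).
\end{equation}

We apply these relations to two functions. Let
$$\tilde v:=e^{-yA_\mu}v,\qquad U:=-\partial_y\tilde v,\qquad Y:=(\nabla_x\tilde v,\sqrt\mu\,\tilde v).$$
Then $-\partial_yU=F$ at $y=0$. From \eqref{A1} with $\sigma=\frac34$, and $E\geqslant D+\mu N$, we get
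\begin{equation}\label{A2}\tag{A.2}
Q(Y)\geqslant\tfrac{11}{12}S(Y)+\tfrac7{144}P(Y).
\end{equation}

Consider the vector field $J:=\bigl(\partial_yU\,\nabla_x\tilde v,\ -\nabla_x\tilde v\cdot\nabla_xU-\mu\tilde vU\bigr)$. Using $\Delta_x\tilde v=\mu\tilde v+\partial_yU$, we find $\Div J=|\nabla U|^2+\mu U^2$. The last component of $J$ equals $Y\cdot\partial_yY$. Integrating $\Div(\Omega J)$ over $\{y>y_0\}$ and letting $y_0\downarrow0$, we obtain
$$Q(Y)=E(U)+\tfrac13\iint\Omega\,\Gamma\cdot J,\qquad\Gamma\cdot J=\nabla_x\tilde v\cdot(\Gamma_x\partial_yU-\Gamma_y\nabla_xU)-\mu\Gamma_y\tilde vU .$$
The vector in parentheses consists of components of $\Gamma\wedge\nabla U$. Hence
$$|\Gamma\cdot J|^2\leqslant|\Gamma|^2|Y|^2\bigl(|\nabla U|^2-|\partial_\Gamma U|^2+\mu U^2\bigr),$$
and so
$$Q(Y)\leqslant E(U)+\tfrac7{144}P(Y)+\tfrac47\bigl(E(U)-D(U)\bigr).$$
Together with \eqref{A2}, this gives $\frac{11}{12}S(Y)\leqslant\frac{11}7E(U)-\frac47D(U)$.

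Now use \eqref{A1} for $U$ with $\sigma=\frac{35}{36}$. We have $\frac{11}{42}+\frac47\sigma=\frac{103}{126}$ and $\frac47\sigma^2<\frac23\cdot\frac{103}{126}$. Therefore
$$\tfrac{11}{12}S(Y)\leqslant\tfrac{11}7Q(U)-\tfrac{103}{126}S(U)+\lambda N(U).$$
Let $\mathcal F^2:=\langle\Omega F^2/m\rangle|_{y=0}$, so that $Q(U)\leqslant S(U)^{1/2}\mathcal F$. By \eqref{A1},
$$N(U)\leqslant E(U)\leqslant S(U)^{1/2}\mathcal F-\tfrac16S(U)+\tfrac\lambda6N(U),$$
which gives $N(U)\leqslant2\mathcal F^2$. Maximizing over $S(U)$, we conclude that
$$S(Y)\leqslant\tfrac{12}{11}\Bigl(\tfrac{121}{49}\cdot\tfrac{126}{412}+2\lambda\Bigr)\mathcal F^2\leqslant0.825\,\mathcal F^2 .$$
Finally, $m\geqslant\delta_0^{-1}Wh/(h+\varepsilon)$, and $h$ is bounded below on the support of $F$. Letting $\varepsilon\downarrow0$ gives the lemma, since $0.825\,\delta_0^2<0.999$.
\end{proof}

\end{document}
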